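\documentclass[a4paper,11pt,leqno]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}
{\noindent\textsc{Proof.}}
{\hspace*{\fill}$\Box$\bigskip}

\newcommand{\dom}[1]{\mathrm{dom}(#1)}
\newcommand{\set}[2]{\{#1 \,|\, #2\}}
\newcommand{\seq}[2]{\langle #1 \,|\, #2\rangle}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\sub}{\subseteq}
\newcommand{\x}{\times}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\begin{center}
{\large INDESTRUCTIBILITY OF THE TREE PROPERTY\\[2pt] WITHOUT QUOTIENTS\par}
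\medskip
{\footnotesize Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
{\bf Abstract.} Let $\kappa=\kappa^{<\kappa}$ be infinite and let $\lambda>\kappa$ be weakly compact. Honzik and Stejskalov\'a proved that the tree property at $\kappa^{++}$ in the Mitchell model $V[\M(\kappa,\lambda)]$ survives every $\kappa^+$-cc forcing from the Cohen submodel $V[\Add(\kappa,\lambda)]$. We give a short direct proof of this theorem. It uses no elementary embeddings, no quotient forcings and no branch preservation lemmas, and it treats forcings of all sizes at once.
\end{quote}

\section{Introduction}

A regular uncountable cardinal $\lambda$ has the \emph{tree property}, $\TP(\lambda)$, if there is no $\lambda$-Aronszajn tree, i.e.\ no tree of height $\lambda$ which has levels of size $<\lambda$ and no cofinal branch. Mitchell \cite{Mitchell} showed that for $\kappa=\kappa^{<\kappa}$, a weakly compact $\lambda>\kappa$ can be turned into $\kappa^{++}$ by a forcing $\M=\M(\kappa,\lambda)$ which preserves $\TP(\lambda)$. One may ask which further forcings preserve it. After earlier work of Unger \cite{Unger}, Honzik and Stejskalov\'a showed that all $\kappa^+$-cc forcings $\Q\in V[\Add(\kappa,\lambda)]$ do. This is the main result of \cite{HS} (Theorem 3.2 there), and we reprove it in full as Theorem \ref{th}.\footnote{We follow the numbering of the arXiv version of \cite{HS}. Its second part, on a different model built from a supercompact cardinal, is not our subject. See \cite{survey} for a survey of related results.}

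The proof in \cite{HS} first reduces $\Q$ to size $\lambda$. It then lifts a suitable weakly compact embedding $j$, represents the quotient of $j(\M*\dot\Q)$ by $\M*\dot\Q$ as a projection of a product, verifies the chain condition and the closure of the factors in several intermediate models, and applies a branch preservation lemma to each factor.

We argue instead in $V$, with the single forcing $\M*\dot\Q$. Given a name for an Aronszajn tree, we choose a level $\alpha$ by reflection and consider the branch $\dot b$ below a node on this level. The main step (Claim \ref{cl:split}) finds two conditions, equal below $\alpha$, and a set $Z\in V$ of at most $\kappa$ nodes, such that one condition forces $\dot b$ to miss $Z$ and the other forces $\dot b$ to meet $Z$. Repeating this step gives a code in which $\dot b$ can be made to spell any of the first $\alpha$ Cohen subsets of $\kappa$. But in a fixed code the whole tree spells only $\kappa^+$ sets, so some Cohen set is omitted. Since the code lies in $V_\alpha$, an omitted set can be found among the first $\alpha$, a contradiction. The point is that the code consists of pairs of ordinals and does not mention $\Q$. For this reason $\Q$ never has to be made small, restricted or factored.

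Let us say what is borrowed. The term forcing comes from Abraham's analysis of $\M$ \cite{Abraham}, and Kurepa's theorem on narrow trees serves the same purpose in \cite{HS} as it does here. Binary trees of conditions go back to Silver \cite{Silver} and Mitchell \cite{Mitchell}, and letting a generic set choose the path is familiar from Hamkins \cite{Hamkins}. Laver and Shelah \cite{LS} used $\Pi^1_1$-reflection to separate nodes by conditions with a common lower part. Closest to Claim \ref{cl:split} is the splitting along a maximal antichain in Unger's branch lemma \cite[Lemma 6]{Unger}, which extends a result of Jensen and Schlechta \cite{JS}. There, telling the two branches apart requires knowing which member of the antichain is in the generic filter. Our contribution is to tell them apart by a set from $V$ alone.

\section{Preliminaries}

Stronger conditions are smaller, and a forcing is \emph{$\kappa^+$-closed} if decreasing sequences of length $<\kappa^+$ have lower bounds.

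\subsection{Three classical facts}

The first fact is the combinatorial form of Easton's lemma \cite{Easton} and the second is due to Kurepa \cite{Kurepa}. We include their short proofs.

\begin{Fact}\label{f:Easton}
Let $S$ be $\kappa^+$-cc, let $E$ be $\kappa^+$-closed, and let $D\sub S\x E$ be dense and open. Then for every $e\in E$ there are $e'\le e$ and a maximal antichain $A\sub S$ such that $A\x\{e'\}\sub D$.
\end{Fact}

\begin{proof}
Choose $(s_i,e_i)\in D$ by recursion so that the $e_i$ decrease below $e$ and the $s_i$ are pairwise incompatible. At a stage below $\kappa^+$ we can continue unless the antichain is already maximal, and by the chain condition this happens at some such stage. Let $e'$ be a lower bound of the $e_i$.
\end{proof}

\begin{Fact}\label{f:Kurepa}
Let $\mu<\lambda$ be infinite regular cardinals. Every tree of height $\lambda$ whose levels have size $<\mu$ has a cofinal branch.
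\end{Fact}

\begin{proof}
For each $\delta<\lambda$ of cofinality $\mu$, fix a node $t_\delta$ on level $\delta$. As this level has size $<\mu$, there is $y_\delta<t_\delta$ such that all nodes on level $\delta$ above $y_\delta$ have the same predecessors as $t_\delta$. By Fodor's lemma the level of $y_\delta$ is constant on a stationary set, so $y_\delta$ is constant on an unbounded set $X$. For $\delta<\delta'$ in $X$, the node on level $\delta$ below $t_{\delta'}$ lies above $y_\delta$, so all predecessors of $t_\delta$ are below $t_{\delta'}$. Hence the predecessors of the nodes $t_\delta$, $\delta\in X$, form a cofinal branch.
\end{proof}

The third fact is the theorem of Hanf and Scott that weakly compact cardinals are $\Pi^1_1$-indescribable (see \cite[Section 6]{Kanamori}).

\begin{Fact}\label{f:reflect}
Let $\lambda$ be weakly compact and $X_1,\dots,X_n\sub V_\lambda$. A $\Pi^1_1$ sentence true in $(V_\lambda,\in,X_1,\dots,X_n)$ is true in $(V_\alpha,\in,X_1\cap V_\alpha,\dots,X_n\cap V_\alpha)$ for unboundedly many inaccessible $\alpha<\lambda$.
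\end{Fact}

\subsection{Mitchell forcing followed by a $\kappa^+$-cc forcing}\label{sec:M}

Let $\kappa=\kappa^{<\kappa}$ be infinite and let $\lambda>\kappa$ be inaccessible. The Cohen forcing $\P=\Add(\kappa,\lambda)$ consists of the partial functions from $\kappa\x\lambda$ to $2$ of size $<\kappa$; it is $\kappa^+$-cc. We write $\P_\xi$ and $p\rest\xi$ for restrictions to $\kappa\x\xi$. The generic functions $c_\beta:\kappa\to2$, $\beta<\lambda$, are pairwise distinct, and their proper initial segments belong to $2^{<\kappa}$, which we always compute in $V$.

\begin{definition}
Let $R$ be the set of functions $r$ such that $\dom r\sub\lambda$ has size at most $\kappa$ and each $r(\xi)$ is a nice $\P_\xi$-name for a condition in $\Add(\kappa^+,1)^{V[\P_\xi]}$. The Mitchell forcing $\M=\M(\kappa,\lambda)$ is the set $\P\x R$, where $(p',r')\le(p,r)$ iff $p'\le p$, $\dom{r'}\supseteq\dom r$, and $p'\rest\xi\Vdash r'(\xi)\le r(\xi)$ for all $\xi\in\dom r$.
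\end{definition}

The \emph{term forcing} is $R$ ordered by $r'\le r$ iff $(\emptyset,r')\le(\emptyset,r)$. For $\alpha<\lambda$, each $r\in R$ is uniquely a union $u\cup v$ with $\dom u\sub\alpha$ and $\dom v\cap\alpha=\emptyset$. This identifies $R$ with a product $R_{<\alpha}\x R_{\ge\alpha}$. All three orders are $\kappa^+$-closed: take names for unions. Since the names are nice, $R\sub V_\lambda$, and $R\cap V_\alpha=R_{<\alpha}$ for inaccessible $\alpha>\kappa$.

Let $\dot\Q$ be a $\P$-name for a $\kappa^+$-cc forcing, so that $S=\P*\dot\Q$ is $\kappa^+$-cc. The conditions $((p,r),\dot q)$ in which $\dot q$ is a $\P$-name are dense in $\M*\dot\Q$. Regrouping them, we obtain an equivalent forcing $\A$ on the set $S\x R$, with
\begin{equation}
(s',r')\le(s,r)\quad\mbox{iff}\quad s'\le s\mbox{ in }S\mbox{ and }(p',r')\le(p,r)\mbox{ in }\M,
\end{equation}
where $p',p$ are the Cohen parts of $s',s$. This ordering includes the product ordering. From now on $\Vdash$ refers to $\A$, and $\dot G$ names its generic filter. \emph{We identify $r\in R$ with $(1_S,r)\in\A$.}

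Two observations are immediate from the definition. For $u\in R_{<\alpha}$ and $v\in R_{\ge\alpha}$, a condition extends $u\cup v$ iff it extends both $u$ and $v$. If $A\sub S$ is a maximal antichain, then $A\x\{r\}$ is predense below $r$. The next lemma collects the other routine properties we need.

\begin{lemma}\label{lm}
\begin{compactenum}[(i)]
\item If $(s,r')\le r$, then there is $r''\le r$ in $R$ with $(s,r'')\le(s,r')$.
\item If $r\in R$ and $\dot\gamma$ names an ordinal below $\kappa^+$, then there are $r'\le r$ in $R$ and $\gamma<\kappa^+$ with $r'\Vdash\dot\gamma<\gamma$.
\item $\A$ preserves $\kappa^+$ and is $\lambda$-cc.
\item Let $\beta<\alpha<\lambda$, and let $v_\sigma\in R_{\ge\alpha}$, for $\sigma\in2^{<\kappa}$, satisfy $v_\tau\le v_\sigma$ whenever $\sigma\sub\tau$. Then some $v\in R_{\ge\alpha}$ forces that $v_{\dot c_\beta\rest i}\in\dot G$ for all $i<\kappa$.
\end{compactenum}
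\end{lemma}

\begin{proof}
(i) Let $p$ be the Cohen part of $s$. For $\xi\in\dom r$, let $r''(\xi)$ name $r'(\xi)$ if $p\rest\xi$ is in the generic filter, and $r(\xi)$ if it is not. Elsewhere let $r''$ agree with $r'$.

(ii) By (i), the conditions deciding $\dot\gamma$ form a dense open set in the product ordering of $S\x R$. Fact \ref{f:Easton} gives $r'\le r$ below which $\dot\gamma$ has at most $\kappa$ possible values.

(iii) Applying (ii) $\kappa$ times in succession, we can bound any name for a function from $\kappa$ to $\kappa^+$. Given $\lambda$ conditions $(s_i,r_i)$, the $\Delta$-system lemma and the inaccessibility of $\lambda$ let us assume that any two $r_i$ agree on their common domain. Two of the $s_i$ are compatible, and then so are the corresponding conditions.

(iv) Let $\dom v=\bigcup_\sigma\dom{v_\sigma}$, a set of size at most $\kappa$. If $\xi\in\dom v$, then $\beta<\xi$, so $c_\beta\in V[\P_\xi]$. In this model, those values $v_{c_\beta\rest i}(\xi)$, $i<\kappa$, which are defined form a decreasing sequence in $\Add(\kappa^+,1)$. Let $v(\xi)$ name its union. Densely many conditions below $v$ have a Cohen part which specifies $\dot c_\beta\rest i$, say as $\sigma$, and any such condition extends $v_\sigma$.
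\end{proof}

As is well known, $\M$ collapses the cardinals strictly between $\kappa^+$ and $\lambda$ (see \cite{Abraham,Mitchell}). By (iii), $\A$ therefore forces $\lambda=\kappa^{++}$.

\section{Indestructibility over the Mitchell model}

\begin{theorem}[Honzik and Stejskalov\'a]\label{th}
Let $\kappa=\kappa^{<\kappa}$ be infinite, let $\lambda>\kappa$ be weakly compact, and let $\M=\M(\kappa,\lambda)$. For every $\Add(\kappa,\lambda)$-name $\dot\Q$ for a $\kappa^+$-cc forcing,
$$V[\M*\dot\Q]\models\TP(\kappa^{++}).$$
\end{theorem}

A forcing in $V[\P]$ which is $\kappa^+$-cc in $V[\M]$ is also $\kappa^+$-cc in $V[\P]$, so the chain condition may be assumed in either model.

\medskip

\begin{proof}
We use the notation of Section \ref{sec:M}. Suppose that some condition of $\A$ forces $\dot T$ to be a $\lambda$-Aronszajn tree. To lighten the notation, we take it to be the weakest condition.\footnote{If it is $(s^*,r^*)$, consider only $s\le s^*$ and $r\le r^*$, identify $r$ with $(s^*,r)$, and choose $\alpha$ above $\dom{r^*}$. Then $R_{<\alpha}$ is restricted to the conditions below $r^*$, $R_{\ge\alpha}$ is unchanged, and the proof reads the same.} We may assume that the level $\dot T_\xi$ is a subset of $\{\xi\}\x\kappa^+$ containing $(\xi,0)$. For a node $t$ on level $\eta$, the set $b_t=\set{z}{z\le_T t}$ is then a function from $\eta+1$ to $\kappa^+$.

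We record two properties of $\dot T$ and reflect them. The first expresses that there is no cofinal branch. Let $B$ be the set of all sequences $\seq{(u_\xi,\gamma_\xi)}{\xi\le\eta}$ in $R\x\kappa^+$, with $\eta<\lambda$, such that
\begin{equation}\label{eq:B}
u_\eta\Vdash(\forall t\in\dot T_\eta)(\exists\xi\le\eta)\;\bigl(u_\xi\in\dot G\mbox{ and }b_t(\xi)\ge\gamma_\xi\bigr).
\end{equation}

\begin{Claim}\label{cl:B}
Every sequence $\seq{(u_\xi,\gamma_\xi)}{\xi<\lambda}$ in $R\x\kappa^+$ has an initial segment in $B$.
\end{Claim}

\begin{proof}
Otherwise choose for each $\eta$ a condition $a_\eta\le u_\eta$ in $\A$ forcing the negation of the statement in (\ref{eq:B}). By the $\lambda$-cc, there is a generic $G$ for which $X=\set{\eta}{a_\eta\in G}$ is unbounded in $\lambda$. In $V[G]$ we get nodes $t_\eta\in T_\eta$, $\eta\in X$, with $b_{t_\eta}(\xi)<\gamma_\xi$ whenever $\xi\le\eta$ are both in $X$. The subtree $\bigcup_{\eta\in X}b_{t_\eta}$ has height $\lambda$. For $\xi\in X$, its level $\xi$ lies in $\{\xi\}\x\gamma_\xi$, and each of its other levels consists of predecessors of nodes on the next level in $X$. So all its levels have size $<\kappa^+$, and Fact \ref{f:Kurepa} gives a cofinal branch through $T$, a contradiction.
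\end{proof}

The second property expresses that the levels are small. A \emph{code} is a sequence $\vec Z=\seq{Z_\sigma}{\sigma\in2^{<\kappa}}\in V$ of subsets of $\lambda\x\kappa^+$, each of size at most $\kappa$. A node $t$ \emph{spells} $c_\beta$ in this code if for all $i<\kappa$,
\begin{equation}
c_\beta(i)=1\quad\mbox{iff}\quad b_t\cap Z_{c_\beta\rest i}\neq\emptyset.
\end{equation}

\begin{Claim}\label{cl:omit}
For every $u\in R$ and every code $\vec Z$, there are $\beta<\lambda$ and a condition $(s,r)\le u$ forcing that no node spells $\dot c_\beta$ in $\vec Z$.
\end{Claim}

\begin{proof}
Fix $\delta<\lambda$ with $Z_\sigma\sub\delta\x\kappa^+$ for all $\sigma$, and work in $V[G]$ with $u\in G$. A node cannot spell two different functions, as we see by looking at their first difference. A node above level $\delta$ spells the same as its predecessor on level $\delta$. There are fewer than $\lambda$ nodes on the levels $\le\delta$, so some $c_\beta$ is spelled by no node.
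\end{proof}

In $V$, choose such witnesses and put $h(u,\vec Z)=(r,\beta)$. Notice that $s$ is not recorded, so the size of $\dot\Q$ plays no role. Extend $h$ arbitrarily to a function from $V_\lambda$ to $V_\lambda$. Claim \ref{cl:B} and the totality of $h$ form a $\Pi^1_1$ statement about $(V_\lambda,\in,R\x\kappa^+,B,h)$. By Fact \ref{f:reflect}, there is an inaccessible $\alpha$ with $\kappa<\alpha<\lambda$ such that:

\smallskip
\begin{compactenum}[(a)]
\item every sequence of length $\alpha$ in $R_{<\alpha}\x\kappa^+$ has an initial segment in $B$;
\item $V_\alpha$ is closed under $h$.
\end{compactenum}
\smallskip

\noindent Let $\dot b$ name $b_t$ for the node $t=(\alpha,0)$.

\begin{Claim}\label{cl:split}
For all $\bar u\in R_{<\alpha}$ and $\bar v\in R_{\ge\alpha}$, there are $u\le\bar u$ in $R_{<\alpha}$, $v^0,v^1\le\bar v$ in $R_{\ge\alpha}$, and $Z\sub\alpha\x\kappa^+$ of size at most $\kappa$, such that
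$$u\cup v^0\Vdash\dot b\cap Z=\emptyset\quad\mbox{and}\quad u\cup v^1\Vdash\dot b\cap Z\neq\emptyset.$$
\end{Claim}

\begin{proof}
Let $D$ be the set of all $(s,u,v^0,v^1)$ in the product $S\x R_{<\alpha}\x R_{\ge\alpha}\x R_{\ge\alpha}$ such that for some $z\in\alpha\x\kappa^+$,
\begin{equation}\label{eq:D}
u\cup v^0\Vdash z\notin\dot b\quad\mbox{and}\quad(s,u\cup v^1)\Vdash z\in\dot b.
\end{equation}
Clearly $D$ is open. To see that it is dense, let $(s,u,v^0,v^1)$ be arbitrary. For each $\xi<\alpha$ separately, Lemma \ref{lm}(ii) gives $u_\xi\le u$ in $R_{<\alpha}$, $w_\xi\le v^0$ in $R_{\ge\alpha}$ and $\gamma_\xi<\kappa^+$ with
\begin{equation}\label{eq:bound}
u_\xi\cup w_\xi\Vdash\dot b(\xi)<\gamma_\xi.
\end{equation}
By (a), $\seq{(u_\xi,\gamma_\xi)}{\xi\le\eta}\in B$ for some $\eta<\alpha$. Apply (\ref{eq:B}) to the node of $\dot b$ on level $\eta$. We get $\xi\le\eta$, $\gamma\ge\gamma_\xi$ and a condition $(s',r)\le(s,u_\eta\cup v^1)$ which extends $u_\xi$ and forces $\dot b(\xi)=\gamma$. This condition extends $u_\xi\cup v^1$. So by Lemma \ref{lm}(i), there are $u'\le u_\xi$ in $R_{<\alpha}$ and $v'\le v^1$ in $R_{\ge\alpha}$ with $(s',u'\cup v')\Vdash\dot b(\xi)=\gamma$. Now $(s',u',w_\xi,v')$ extends $(s,u,v^0,v^1)$, and by (\ref{eq:bound}) it is in $D$, with $z=(\xi,\gamma)$.

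The product of the last three factors is $\kappa^+$-closed. By Fact \ref{f:Easton}, there are $(u,v^0,v^1)\le(\bar u,\bar v,\bar v)$ and a maximal antichain $A\sub S$ such that (\ref{eq:D}) holds for each $s\in A$, with some witness $z_s$. Let $Z=\set{z_s}{s\in A}$, so $|Z|\le\kappa$. The first half of (\ref{eq:D}) does not involve $s$, so $u\cup v^0$ forces that $\dot b$ misses $Z$. Since $A$ is maximal, $u\cup v^1$ forces that $\dot b$ meets $Z$.
\end{proof}

We now build a code. Well-order $2^{<\kappa}$ so that shorter sequences come first; the order type is less than $\kappa^+$. By recursion we choose $v_\sigma\in R_{\ge\alpha}$, sets $Z_\sigma$, and a decreasing sequence of conditions $u_\sigma\in R_{<\alpha}$. Suppose we have reached $\sigma$. If its length is a successor, $v_\sigma$ is already defined. If not, let $v_\sigma$ be a lower bound of $\set{v_\rho}{\rho\subsetneq\sigma}$. Apply Claim \ref{cl:split} to a lower bound of the earlier $u_\rho$ and to $v_\sigma$, and call the results $u_\sigma$, $v_{\sigma^\frown0}$, $v_{\sigma^\frown1}$ and $Z_\sigma$. At the end, let $u\in R_{<\alpha}$ be a lower bound of all the $u_\sigma$. For every $\sigma$ we have
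\begin{equation}\label{eq:code}
u\cup v_{\sigma^\frown0}\Vdash\dot b\cap Z_\sigma=\emptyset\quad\mbox{and}\quad u\cup v_{\sigma^\frown1}\Vdash\dot b\cap Z_\sigma\neq\emptyset.
\end{equation}

As $\alpha>\kappa$ is inaccessible, $(u,\vec Z)\in V_\alpha$. By (b), $h(u,\vec Z)=(r,\beta)$ satisfies $r\in R_{<\alpha}$ and $\beta<\alpha$. Fix $s$ such that $(s,r)$ extends $u$ and forces that no node spells $\dot c_\beta$ in $\vec Z$. Let $v\in R_{\ge\alpha}$ be given by Lemma \ref{lm}(iv) for this $\beta$ and the conditions $v_\sigma$, and let $G$ be a generic filter containing $(s,r\cup v)$. Then $u\cup v_{c_\beta\rest(i+1)}\in G$ for every $i<\kappa$. By (\ref{eq:code}), the node $(\alpha,0)$ spells $c_\beta$ in $\vec Z$. This contradicts $(s,r)\in G$.
\end{proof}

\begin{remark}\rm
We did not assume that the tree property holds in $V[\M]$; Mitchell's theorem is the case of trivial $\Q$. The ordering of $\M$, as opposed to that of the product $\P\x R$, matters in Lemma \ref{lm}(iv). Some such step is necessary, because the product adds a special $\kappa^{++}$-Aronszajn tree (see \cite[Example 1]{HS}).
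\end{remark}

\section{Open questions}

Our argument does not settle the following two known questions.

\medskip

{\bf Q1.} Does Theorem \ref{th} hold for all $\kappa^+$-cc forcings in $V[\M]$? This is asked in \cite{HS}. The obstacle for the present proof is the last paragraph of the proof of Claim \ref{cl:split}. If the conditions of $\Q$ depend on the coordinate in $R$, there is no fixed $\kappa^+$-cc factor $S$ to which Fact \ref{f:Easton} can be applied.

\medskip

{\bf Q2.} Is there any model in which $\TP(\omega_2)$ holds and survives all ccc forcings? See \cite{LHS} for a recent discussion.

\end{document}
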